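\documentclass[prd,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Mass Spectrum and Quantum Bounce of a Collapsing BTZ Black String in AdS Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We quantize the cylindrical domain wall whose collapse forms a $(3+1)$-dimensional BTZ black string, using the proper time of an infalling observer and keeping the whole non-local Hamiltonian. With the wave function reflected oddly at the origin, we prove that the Hamiltonian is self-adjoint for every tension. In any state of finite mass variance, the probability of a radius below $r$ is $O(r^6)$ uniformly in time, and the exponent is optimal. Below the critical tension all classical walls have the same lifetime $T$. We prove that the mass levels are then $2\pi\hbar(n-\delta_n)/T$, where $0<\delta_1\le\delta_2\le\dots<1/4$ and $\delta_n=1/4-1/(8\ln n)+o(1/\ln n)$. It follows that every quantum state returns to itself after one classical lifetime with probability greater than $1/2$. This constant is also optimal.
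\end{abstract}

\maketitle

\section{Introduction}

Classical gravitational collapse ends at a singularity, and one would like to know whether quantum mechanics continues the evolution beyond it. Thin shells are a natural place to ask, since symmetry leaves them a single degree of freedom. In the proper time of the shell, however, the Hamiltonian contains the hyperbolic cosine of the momentum \cite{BKKT}. The Schr\"odinger equation is then a non-local equation on a half-line.

Greenwood, Halstead and Hao \cite{GHH} derived this Hamiltonian for a cylindrical domain wall that collapses to a black string in anti-de Sitter (AdS) space. They kept its leading term near the origin and argued that the wave function tends to a constant there, assuming that it is finite at a complex shifted point. Similar near-origin arguments exist for spherical, charged and higher-dimensional walls \cite{GS,WGS,Green16}, and Saini and Stojkovic \cite{SS} solved a near-origin equation for dust in ingoing null time. These works do not construct a unitary evolution. Does the untruncated equation have one, and what happens to the wall after the classical collapse time?

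The closest rigorous work is that of H\'aj\'{\i}\v{c}ek \cite{Hajicek}. He defined the non-local operator on the half-line for a dust shell and proved self-adjointness for rest masses up to about the Planck mass. We adopt his boundary condition. Non-local dust equations were studied further by explicit solution \cite{Berezin} and by WKB and numerical methods \cite{Corichi}. Other choices of time or constraint give local equations \cite{HKK,HHZ,Vaz}. Weyl asymptotics for related difference operators on the whole line are proved in Ref.~\cite{LST}.

In Section \ref{sec:eq} we put the Hamiltonian in a form that also covers spherical shells. In Section \ref{sec:cl} we solve the classical motion and continue it to complex time. In Section \ref{sec:qm} we construct the quantum evolution for every tension and bound the probability near the singularity at all times. The main results are in Section \ref{sec:sp}. There we show that a) every mass level lies in an explicit window one quarter of a level spacing wide, b) its position in that window has a logarithmic correction which is independent of the tension at leading order, and c) every state returns after one classical lifetime with probability above $1/2$. Section \ref{sec:con} gives our conclusions, and the Appendices contain three of the proofs.

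As in Ref.~\cite{GHH}, we work in minisuperspace and ignore radiation.

\section{The Equations}
\label{sec:eq}

Let $\ell=\sqrt{3/|\Lambda|}$. The metric is
\be
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\phi^2+dz^2),
\ee
with $f=r^2/\ell^2$ inside the wall and $f=r^2/\ell^2-4GM/r$ outside. For a wall of tension $\sigma$ and radius $R(\tau)$, the conserved mass per unit $z$ and the momentum are \cite{GHH,Ipser}
\begin{align}
M&=2\pi\sigma R^2\left[\sqrt{R^2/\ell^2+R_\tau^2}-2\pi\sigma GR\right],\\
\Pi&=2\pi\sigma R^2\sinh^{-1}(\ell R_\tau/R).
\end{align}
Set $\hbar=1$ and define
\be
v=\frac{2\pi\sigma R^3}{3},\quad p=\frac{\Pi}{2\pi\sigma R^2},\quad \kappa=2\pi\sigma G\ell .
\ee
The pair $(v,p)$ is canonical. Measuring mass in units of $3/\ell$ and proper time in units of $\ell/3$, we have exactly
\be
H=v(\cosh p-\kappa),\qquad v>0.
\label{H}
\ee

To compare topologies we also allow
\be
H=a(v)\,[\cosh p-V(v)],
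\label{Hgen}
\ee
where $a$ and $V$ are real and continuous and, for some $0\le\mu\le1$,
\be
\begin{aligned}
&cv\le a\le C,&&|V|\le C/v&&(v\le1),\\
&cv^\mu\le a\le Cv^\mu,&&|V|\le Cv^{1-\mu}&&(v\ge1).
\end{aligned}
\label{hyp}
\ee
Here and below $c$ and $C$ denote positive constants. Equation (\ref{H}) has $\mu=1$. A spherical wall of charge $Q$ has $v=4\pi\sigma R^3/3$ and
\begin{align*}
a&=4\pi\sigma R^2\sqrt{1+R^2/\ell^2},\\
aV&=8\pi^2\sigma^2GR^3-Q^2/2R.
\end{align*}
It satisfies Eq.~(\ref{hyp}) with $\mu=1$ in AdS and with $\mu=2/3$ in flat space. A dust shell of rest mass $m$ has $v=mR$, $a=m$, $V=Gm^2/2v$ and $\mu=0$.

\section{Classical Equations of Motion}
\label{sec:cl}

The critical tension is $\kappa=1$. Below it we write
\be
\kappa=\cos\theta,\qquad w(p)=\frac{1}{\cosh p-\cos\theta}.
\ee
A wall of positive tension has $\theta<\pi/2$, but we allow $0<\theta<\pi$ for later use. Hamilton's equations give $p_\tau=-1/w(p)$, and a wall of mass $E$ has $v=Ew(p)$. It leaves the singularity at $p=+\infty$ and returns to it at $p=-\infty$. Its lifetime,
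\be
T=\int_{-\infty}^{\infty}w\,dp=\frac{2(\pi-\theta)}{\sin\theta},
\ee
does not depend on its mass.

The time remaining before collapse extends to complex momenta $z=p+iq$ with $p<0$:
\be
t(z)=\int_{-\infty}^{z}w=\frac{1}{i\sin\theta}\ln\frac{1-e^{z-i\theta}}{1-e^{z+i\theta}}.
\ee
As a function of $e^z$, the last fraction is a M\"obius map from the unit disc onto the half-plane of arguments between $-\theta$ and $\pi-\theta$. Thus $t$ maps the disc conformally onto the strip $-\theta/\sin\theta<\re t<T/2$, fixing $0$ and commuting with complex conjugation.

Remove $0$ from both domains and pass to their universal covers. It follows that, for each $E>0$,
\be
\omega=\xi+i\varphi=\ln[E\,t(z)]
\label{map}
\ee
maps the quadrant $p<0$, $q>0$ conformally onto
\be
\mathcal D_E=\left\{\varphi>0,\ -\frac{E\theta}{\sin\theta}<e^\xi\cos\varphi<X\right\},
\ee
where $X=ET/2$. These domains increase with $E$. We write $\zeta=e^\omega=x+iy$. The edge $q=0$ goes to $\varphi=0$, $0<x<X$, and along it
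\be
E\,w\,dp=dx .
\label{dx}
\ee

\section{Quantum Mechanical Collapse}
\label{sec:qm}

\subsection{The Hamiltonian Operator}

We order $a(v)$ to the left, as in Ref.~\cite{GHH}, and put $p=-i\partial_v$. Then
\be
i\Psi_\tau=a\left[\tfrac12\Psi(v+i)+\tfrac12\Psi(v-i)-V\Psi\right].
\label{schr}
\ee
The right side is formally symmetric in $\mathcal H=L^2((0,\infty),dv/a)$, whose norm we denote by $\|\cdot\|$. For the black string the measure is proportional to $dR/R$.

Following Ref.~\cite{Hajicek}, we define $\cosh p$ by extending $\Psi$ as an odd function, or equivalently through the unitary sine transform $S$. Its inverse has the kernel
\begin{align}
K(v,s)&=k(v-s)-k(v+s)\nonumber\\
&=\frac{2\sinh(\pi v/2)\sinh(\pi s/2)}{\cosh\pi v+\cosh\pi s},
\end{align}
where $k(u)=1/[2\cosh(\pi u/2)]$ has Fourier transform $1/\cosh p$. In particular
\be
0<K\le C\min(v,1)\min(s,1)\,e^{-\pi|v-s|/2}.
\label{Kb}
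\ee

We say that $\Psi$ is in the domain $D(H)$, with $H\Psi=F$, if $\Psi,F\in\mathcal H$ and
\be
\Psi=Kh,\qquad h=V\Psi+F/a .
\label{def}
\ee
The integral converges, since Eq.~(\ref{hyp}) and the Schwarz inequality give
\be
\int_0^1 s|h|\,ds+\Big[\int_1^\infty s^{\mu-2}|h|^2ds\Big]^{1/2}\le C(\|\Psi\|+\|F\|).
\label{hb}
\ee
Such an $h$ extends to an odd tempered distribution. Since $1/\cosh p$ has no zeros, $Kh=0$ implies $h=0$, so $F$ is determined by $\Psi$. The function $Kh$ is analytic for $|\im v|<1$, and the shifts in Eq.~(\ref{schr}) are its boundary values.

In Appendix \ref{app:sa} we prove that \emph{$H$ is self-adjoint for every $a$ and $V$ satisfying Eq.~(\ref{hyp})}. The evolution is therefore unitary for all tensions and charges.

For the black string with $|\kappa|<1$ we can also write down the inverse. Define $B:\mathcal H\to L^2(0,\infty)$ and its adjoint by
\be
BF=\sqrt w\,S(F/v),\qquad B^*u=S(\sqrt w\,u).
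\ee
On functions supported in $v<N$, the operator $B$ is Hilbert--Schmidt, since $w(p)\sin^2(pv)/v$ is integrable there. On functions supported in $v>N$ its norm is $O(N^{-1/2})$. Hence $B$ is compact.

The function $\Psi=B^*BF$ obeys $(\cosh p-\kappa)S\Psi=S(F/v)$, which is Eq.~(\ref{def}). So $H$ is onto and, being self-adjoint, invertible:
\be
H^{-1}=B^*B.
\label{inv}
\ee
The spectrum thus consists of eigenvalues $0<E_1\le E_2\le\dots$ tending to infinity. The states of finite mean mass form the range of $B^*$, and for them
\be
\langle H\rangle=\int_0^\infty(\cosh p-\kappa)\,|S\Psi|^2\,dp .
\label{form}
\ee

\subsection{Near the Classical Singularity}

Equations (\ref{Kb})--(\ref{hb}) give, for $\Psi\in D(H)$ and $v\le1$,
\be
|\Psi(v,\tau)|\le Cv\,(\|\Psi\|+\|H\Psi\|).
\ee
Both norms are conserved. The constant limit of the wave function found in Ref.~\cite{GHH} is therefore zero. Integrating against $dv/a$, we find for a normalized state, small $r$ and \emph{all} $\tau$ that
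\be
P(R<r)\le C\,(1+\langle H^2\rangle)\times
\begin{cases}r^6&\text{(cylinder)},\\ r^7&\text{(sphere)}.\end{cases}
\label{prob}
\ee
Neither exponent can be raised. Indeed, if $h\ge0$ is a nonzero function in $C_c^\infty(0,\infty)$, then $Kh\in D(H)$ and $(Kh)'(0)>0$.

For the black string below critical tension, finite mean mass is enough. The inequality $|\sin pv|\le pv$ and Eq.~(\ref{form}) give $|\Psi|^2\le(2/\pi)v^2\langle H\rangle\int_0^\infty p^2w\,dp$. The integral follows from the expansion $w=(2/\sin\theta)\sum_{j\ge1}e^{-jp}\sin j\theta$, and we obtain
\be
P(v<v_0)\le\frac{\theta(\pi-\theta)(2\pi-\theta)}{3\pi\sin\theta}\,\langle H\rangle\,v_0^2 .
\ee

Thus $\langle R^{-s}\rangle$ is bounded in time for every $s<6$. This includes the factor $R^{-3}$ in the tidal field just outside the wall. The endpoint $s=6$ fails even in the ground state. For $0\le\kappa<1$, the operator $H^{-1}F=\sum_{j\ge0}\kappa^jK^{j+1}(F/v)$ has a positive kernel. The ground state is then positive, and Eq.~(\ref{def}) gives $\Psi'(0)>0$.

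The suppression near the origin is not peculiar to odd reflection. Suppose that we replace $S$ by the cosine transform in Eq.~(\ref{form}). The resulting form is closed and densely defined in $\mathcal H$, so it defines another self-adjoint Hamiltonian. Its states of finite mean mass are smooth, and the measure $dv/v$ forces $\Psi(0)=0$. The inequality $1-\cos pv\le p^2v^2/2$ then gives $P(R<r)\le C\langle H\rangle r^{12}$. In the rest of the paper we keep odd reflection.

\section{The Mass Spectrum}
\label{sec:sp}

We now take the Hamiltonian (\ref{H}) with $\kappa=\cos\theta$. All trial functions may be taken real.

\subsection{A Local Boundary Value Problem}

We first remove the non-locality by harmonic extension, a device familiar from the theory of the Cauchy process \cite{KKMS}. For $F\in\mathcal H$, put
\be
U_F(p,q)=\sqrt{\frac2\pi}\int_0^\infty\sin(pv)\,e^{-qv}F(v)\,\frac{dv}{v}.
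\ee
By Parseval's identity, the Dirichlet integral of $U_F$ over the quadrant $p<0$, $q>0$ is $\|F\|^2$. Also $\int_{-\infty}^0wU_F(p,0)^2dp=\|BF\|_{L^2}^2$.

Let $U$ be any function on the quadrant that has finite Dirichlet integral and vanishes on $p=0$. A sine transform in $p$ writes it as some $U_F$ plus a function vanishing on $q=0$, and the two parts are orthogonal in the Dirichlet integral. By Eq.~(\ref{inv}) and the min-max principle, the number of levels below $E$ is therefore the index of
\be
\int|\nabla U|^2-E\int_{-\infty}^0w\,U(p,0)^2dp .
\label{stek}
\ee
By the index of a form we mean the largest dimension of a subspace on which it is negative definite.

Now apply the conformal map (\ref{map}) and extend the function by zero outside $\mathcal D_E$. Let $\Sigma$ be the half-plane $\varphi>0$, and let $\mathcal E$ be the space of functions $W$ on $\Sigma$ for which $\int_\Sigma|\nabla W|^2+\int_0^\infty W(x,0)^2dx$ is finite. Here $W(x,0)$ is the value on $\varphi=0$. Let $\mathcal E_E$ be the subspace of functions vanishing outside $\mathcal D_E$. By conformal invariance and Eq.~(\ref{dx}), the form (\ref{stek}) becomes
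\be
J[W]=\int_\Sigma|\nabla W|^2-\int_0^\infty W(x,0)^2dx
\ee
on $\mathcal E_E$. The mass and the tension now enter only through the domain.

This is a water wave problem. The surface is $\varphi=0$, and the singularity is a corner of infinite angle at $\zeta=0$. Finite corners are treated in Refs.~\cite{Peters,LPPS,GMW}, from which we take the idea of using an exact corner solution.

\subsection{Separating the Surface Wave}

Split $\Sigma$ into $\Sigma_1=\{\varphi<\pi/2\}$, which is the quadrant $x,y>0$, and $\Sigma_2=\{\varphi>\pi/2\}$. On $\Sigma_1$ define
\be
b_W(x)=2\int_0^\infty e^{-y}W\,dy,\qquad W^\perp=W-b_We^{-y}.
\ee
On $\Sigma_2$ put $W^\perp=W$. Integration by parts gives
\be
b_W=2W(x,0)+2\int_0^\infty e^{-y}W_y\,dy .
\label{bW}
\ee
Hence $W\mapsto b_W$ is bounded from $\mathcal E$ to the Sobolev space $H^1(0,\infty)$. The same identity shows that, for $g\in H^1$, the part of the bilinear form $J(W,ge^{-y})$ coming from $\Sigma_1$ and the surface is $\frac12\int(b_W'g'-b_Wg)\,dx$. Since $b_{W^\perp}=0$, we obtain
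\be
J[W]=\frac12\int_0^\infty(b_W'^2-b_W^2)\,dx+J^\perp[W],
\label{split}
\ee
where $J^\perp[W]$ is $J[W^\perp]$ with the gradient taken separately on $\Sigma_1$ and $\Sigma_2$.

Applied to $W^\perp$, Eq.~(\ref{bW}) gives $W^\perp(x,0)^2\le\frac12\int(W^\perp_y)^2dy$. Therefore
\begin{align}
J^\perp[W]&\ge\int_{\Sigma_2}|\nabla W|^2+\frac12\int_{\Sigma_1}|\nabla W^\perp|^2,\label{co1}\\
J^\perp[W]&\ge\int_0^\infty W^\perp(x,0)^2dx.\label{co2}
\end{align}

Define
\be
\lambda(E)=2\inf\{J^\perp[W]:W\in\mathcal E_E,\ b_W(0)=1\}.
\ee
This is finite, non-negative and non-increasing in $E$. We claim that $J$ on $\mathcal E_E$ has the same index as
\be
j_\lambda[b]=\frac12\int_0^X(b'^2-b^2)\,dx+\frac\lambda2\,b(0)^2
\ee
on functions with $b(X)=0$.

In one direction, $J[W]\ge j_\lambda[b_W]$. In the other, let $\lambda'>\lambda$ and choose $W_1\in\mathcal E_E$ with $b_{W_1}(0)=1$ and $2J^\perp[W_1]<\lambda'$. Given $b$, set
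\[
W=b(0)W_1+[b-b(0)b_{W_1}]\,e^{-y}\,1_{\Sigma_1}.
\]
The bracket vanishes at $x=0$ and for $x\ge X$, so $W\in\mathcal E_E$. It has $b_W=b$ and $J[W]\le j_{\lambda'}[b]$. A finite-dimensional negative subspace for $j_\lambda$ remains negative when $\lambda'$ is close to $\lambda$, which proves the claim.

Write $\lambda(E)=\cot\pi\delta(E)$ with $0<\delta\le1/2$. By Sturm's oscillation theorem, the index of $j_\lambda$ is the number of zeros of $\sin(x+\pi\delta)$ in $(0,X)$. We thus have the exact counting rule
\be
E_n<E\iff n<\frac{ET}{2\pi}+\delta(E).
\label{count}
\ee

\subsection{Reflection at the Singularity}

To find $\delta(E)$ we solve the problem on all of $\Sigma$. Let
\begin{align}
A(v)&=\Gamma(-iv)\sqrt{2\sinh\pi v},\\
\mathcal F(\omega)&=\frac{1-i}{2\pi}\int_0^\infty A(v)e^{iv\omega}dv,\qquad U_0=\re\mathcal F .
\label{model}
\end{align}
One has $A(v+i)=vA(v)$ for $\re v>0$. Thus $(2E)^{-iv}/A(v)$ solves $\frac12v\Psi(v+i)=E\Psi(v)$, the stationary form of the near-origin equation of Ref.~\cite{GHH}.

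In Appendix \ref{app:model} we check the following facts.

(i) $U_0$ is harmonic in $\Sigma$, smooth up to $\varphi=0$, and satisfies $-\partial_yU_0=U_0$ there.

(ii) Its surface wave is $b_{U_0}=b_0\equiv\cos x+\sin x$.

(iii) The function
\be
Z=U_0-\min(x,1)\,b_0\,e^{-y}\,1_{\Sigma_1}
\ee
belongs to $\mathcal E$. Uniformly as $|\omega|\to\infty$,
\be
Z=Z_\infty+O(|\omega|^{-3/2}),\quad Z_\infty=\re(i\omega^{-1/2}),
\label{Zas}
\ee
and the gradient of the error is $O(|\omega|^{-5/2})$.

If $W$ is smooth with compact support in the closed $\omega$ half-plane, then $J(W,U_0)=0$ by (i). Since $Z^\perp=U_0^\perp$, Eq.~(\ref{split}) gives
\be
J^\perp(W,Z)=-\frac12\int_0^\infty(b_W'b_0'-b_Wb_0)\,dx=\frac{b_W(0)}{2}.
\ee
Such $W$ are dense in $\mathcal E$, as one sees by truncating the values of a function, applying a logarithmic cutoff and smoothing. The identity therefore holds on all of $\mathcal E$. Because $b_Z(0)=1$, it gives $J^\perp[Z]=1/2$ and
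\be
J^\perp[W]=\tfrac12b_W(0)^2+J^\perp[W-b_W(0)Z].
\label{square}
\ee
Consequently
\be
\cot\pi\delta(E)=1+2\epsilon(E),
\label{cot}
\ee
where
\be
\epsilon(E)=\inf\{J^\perp[Z-W]:W\in\mathcal E_E,\ b_W(0)=1\}.
\ee

The quantity $\epsilon$ is the cost of cutting off the slowly decaying tail (\ref{Zas}) at $\xi\approx\ln E$. In Appendix \ref{app:log} we prove that
\be
\epsilon(E)=\frac{\pi+o(1)}{8\ln E}\qquad(E\to\infty).
\label{eps}
\ee
Since $\epsilon$ is non-increasing, it is strictly positive for every $E$. Hence $\delta(E)$ is non-decreasing and $0<\delta(E)<1/4$.

\subsection{The Levels and the Bounce}

Define $\delta_n=n-E_nT/2\pi$. Equation (\ref{count}), used at $E=E_n$ and as $E\downarrow E_n$, gives $\delta(E_n)\le\delta_n\le\delta(E_n+0)$. In particular $0<\delta_n<1/4$, so the levels are distinct. Then $\delta_n\le\delta(E_{n+1})\le\delta_{n+1}$.

Restoring units, we have proved that \emph{for every subcritical tension the spectrum consists of the simple eigenvalues}
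\be
M_n=\frac{3\hbar}{\ell}\,\frac{\pi\sin\theta}{\pi-\theta}\,(n-\delta_n),\qquad n=1,2,\dots,
\label{main}
\ee
\emph{where}
\be
0<\delta_1\le\delta_2\le\dots<\tfrac14 .
\label{window}
\ee
Equations (\ref{cot}) and (\ref{eps}) show further that, at fixed tension,
\be
\delta_n=\frac14-\frac{1}{8\ln n}+o\Big(\frac1{\ln n}\Big).
\label{log}
\ee

Both ends of the window (\ref{window}) are optimal. The upper end is approached by Eq.~(\ref{log}). For the lower end, use $\cosh p-\kappa\ge\frac12p^2+2\sin^2(\theta/2)$ in Eq.~(\ref{form}). Comparison with the $s$-wave hydrogen levels gives $E_n\ge2n\sin(\theta/2)$, and hence $\delta_n\le n\theta/\pi$. Thus $\delta_n\to0$ at fixed $n$ as the tension becomes critical.

Now let $\Psi=\sum c_n\Psi_n$ be any normalized state, expanded in mass eigenstates. Then
\be
\langle\Psi(\tau)|\Psi(\tau+T)\rangle=\sum_n|c_n|^2e^{2\pi i\delta_n}.
\ee
Every phase lies strictly between $0$ and $\pi/2$. After multiplication by $e^{-i\pi/4}$, the sum has real part greater than $1/\sqrt2$. Therefore \emph{for every state and every $\tau$}
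\be
|\langle\Psi(\tau)|\Psi(\tau+T)\rangle|^2>\tfrac12 .
\label{return}
\ee
No classical wall survives longer than $T$, whereas the quantum wall is more likely than not to be back in its initial state. The constant cannot be improved uniformly in the tension. To see this, superpose $\Psi_1$ and $\Psi_n$ with equal weights, let $n\to\infty$, and then let $\theta\to0$.

For heavy walls the return becomes exact. If a normalized state contains only levels $n\ge N$, then
\be
\|\Psi(\tau+T)-i\Psi(\tau)\|\le2\pi\big(\tfrac14-\delta_N\big)=\frac{\pi+o(1)}{4\ln N}.
\ee
No assumption on the shape of the wave packet is needed.

\subsection{The Dust Shell}

The same result locates the bound states of H\'aj\'{\i}\v{c}ek's operator $m(\cosh p-\alpha/v)$, $\alpha=Gm^2/2$, for every rest mass. By Hardy's inequality, $1/v$ has relative bound zero with respect to $\cosh p$. This operator is therefore self-adjoint on the domain of $\cosh p$, and it agrees with that of Section \ref{sec:qm}.

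Its eigenvalue equation at mass $m\cos\theta$ is the black string equation at $E=\alpha$. By Eq.~(\ref{form}), the number of its levels below $m\cos\theta$ equals the number of $E_n$ below $\alpha$. Hence its $n$th level, whenever it lies in $(-m,m)$, is simple and equals $m\cos\theta_n$ with
\be
n-\frac14<\frac{\alpha\,(\pi-\theta_n)}{\pi\sin\theta_n}<n .
\label{dust}
\ee

This differs from the rule $\alpha/\sin\theta=j$, with $j$ an integer, obtained from special solutions of the difference equation in Refs.~\cite{BKKT,Berezin}. For those values with $\theta<\pi/2$, the middle expression in Eq.~(\ref{dust}) is $j-\alpha/\pi+o(1)$ as $j\to\infty$. If $\pi/4<\alpha<\pi$, all but finitely many of them fall outside the windows and are not eigenvalues of this self-adjoint operator.

\section{Conclusion}
\label{sec:con}

We constructed a unitary evolution for the full non-local Hamiltonian of the collapsing black string. The near-origin argument of Ref.~\cite{GHH} is thereby replaced by the estimate (\ref{prob}), which holds for all tensions and all times. The construction also covers the spherical walls of Refs.~\cite{GS,WGS}. In this quantization the topology changes the exponent from $6$ to $7$.

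Below the critical tension, the complex classical trajectory maps the eigenvalue problem onto one with constant coefficients. This gave the spectrum (\ref{main})--(\ref{log}) and the return probability (\ref{return}). The window holds down to the ground state. The slow approach of $\delta_n$ to $1/4$ comes from the tail of the exact near-origin solution.

These results concern the proper-time Hamiltonian with a stated factor ordering and boundary condition. We have not classified the other choices, and we have not determined the spectrum at or above critical tension. The bounce takes place in the proper time of the wall. What an asymptotic observer sees of it, and how radiation modifies it, remain open questions.

\appendix

\section{Check that the Hamiltonian is Self-Adjoint}
\label{app:sa}

For $h\in C_c^\infty(0,\infty)$, the function $Kh$ is $O(v)$ at the origin and decays exponentially. It lies in $D(H)$, with $HKh=a(h-VKh)$. If $F\in\mathcal H$ is orthogonal to all these functions, then $K(F/a)=0$ and so $F=0$. Thus $D(H)$ is dense. Testing the equation $H^*\Psi=F$ on the same functions gives Eq.~(\ref{def}), so $H^*\subset H$. It remains to show that $H$ is symmetric.

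Let $\Psi_j=Kh_j$ and $H\Psi_j=F_j$ for $j=1,2$. Let $\eta$ be smooth, even, compactly supported and equal to $1$ near $0$, and put $\eta_N(v)=\eta(v/N)$. The potential cancels in
\begin{multline}
\int\eta_N(\bar\Psi_1F_2-\bar F_1\Psi_2)\frac{dv}{a}\\
=\iint[\eta_N(v)-\eta_N(s)]K(v,s)\bar h_1(s)h_2(v)\,ds\,dv .
\label{flux}
\end{multline}
We must show that this tends to zero as $N\to\infty$.

Split each $h_j$ at $1$. Any term containing a piece supported in $(0,1)$ tends to zero by Eqs.~(\ref{Kb}) and (\ref{hb}) and dominated convergence. Discard those pieces, which changes $Kh_j$ by a bounded, exponentially decaying function. Extend the remaining $h_j$ oddly. The right side of Eq.~(\ref{flux}) becomes half the same integral over $\mathbb R^2$, with $k(v-s)$ in place of $K$.

With $\langle v\rangle=(1+v^2)^{1/2}$, we now have
\be
\langle v\rangle^{\mu/2-1}h_j\in L^2,\qquad\langle v\rangle^{-\mu/2}\,k*h_j\in L^2 .
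\ee
Taylor's formula gives $\eta_N(v)-\eta_N(s)=\eta_N'(v)(v-s)+\rho_N$, where for $N\ge1$
\[
|\eta_N'|\le\frac{C}{\langle v\rangle},\qquad|\rho_N|\le\frac{C\langle v-s\rangle^4}{\langle v\rangle\langle s\rangle}.
\]
Both $\eta_N'$ and $\rho_N$ tend to zero pointwise. Since $h_j/\langle v\rangle\in L^2$, Young's inequality gives an integrable majorant for the $\rho_N$ term.

The other term is $\int\eta_N'h_2\bar g\,dv$, with
\[
g=(vk)*h_1=-i\tanh p\,(k*h_1).
\]
All derivatives of $\tanh p$ are bounded. It is therefore a bounded multiplier on every Sobolev space in $p$, and so it preserves $L^2$ with any power weight in $v$. Hence $\langle v\rangle^{-\mu/2}g\in L^2$, and $|h_2g|/\langle v\rangle$ is an integrable majorant. Both terms tend to zero, so $H=H^*$.

\section{Check of the Corner Solution}
\label{app:model}

For $\re v>0$ we take $\sqrt{2\sinh\pi v}=e^{\pi v/2}(1-e^{-2\pi v})^{1/2}$, with the principal root. On the positive axis,
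\[
A(v)=i\sqrt{2\pi/v}\;e^{i\arg\Gamma(1-iv)} .
\]
The last factor is smooth up to $v=0$, equals $1$ there, and has derivatives of at most polynomial growth. So $\mathcal F$ is analytic for $\varphi>0$.

We use the standard endpoint expansion of Fourier integrals. For $\psi$ smooth and rapidly decreasing on $[0,\infty)$ and $j=0,1$,
\[
\int_0^\infty v^{j-1/2}\psi\,e^{iv\omega}dv=\frac{\Gamma(j+\frac12)\psi(0)}{(-i\omega)^{j+1/2}}+O(|\omega|^{-j-3/2}),
\]
uniformly in $\varphi\ge0$. Absorbing a factor $e^{-v/2}$ into $\psi$, we find for $\varphi\ge\pi/2$ that
\be
\mathcal F=i\omega^{-1/2}+O(|\omega|^{-3/2}),
\label{Fas}
\ee
with an error $O(|\omega|^{-5/2})$ in the derivative.

For $0<\varphi<\pi$, the Mellin representations of $e^{i\zeta}$ and $1/(1+\zeta)$ give
\be
\mathcal F=(1-i)\Big(e^{i\zeta}-\frac1{1+\zeta}\Big)+\mathcal R,
\label{FR}
\ee
where
\begin{multline*}
\mathcal R=\frac{1-i}{2\pi}\int_{-\infty}^\infty\Big[A(v)1_{v>0}-\Gamma(-iv)e^{\pi v/2}\\
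+\frac{i\pi}{\sinh\pi v}\Big]e^{iv\omega}dv .
\end{multline*}
The poles of the last two terms cancel at $v=0$. By Stirling's formula, the bracket and its derivatives decay like $e^{-\pi|v|}$, up to powers of $v$. Hence $\mathcal R$ is analytic for $|\varphi|<\pi$. The only singularity of the bracket is that of $A1_{v>0}$, so $\mathcal R$ obeys Eq.~(\ref{Fas}) and its differentiated form for $0\le\varphi\le\pi/2$.

Next use $vA(v)=A(v+i)$ in Eq.~(\ref{model}) and move the contour back to the real axis. This leaves a contribution from the segment $v=is$, $0<s<1$, on which $A=e^{i\pi/4}\Gamma(s)\sqrt{2\sin\pi s}$. We obtain
\be
-i\mathcal F'-e^\omega\mathcal F=-\frac i\pi\int_0^1\Gamma(s)\sqrt{\sin\pi s}\;e^{(1-s)\omega}ds .
\ee
For real $\omega$ the right side is imaginary. Taking real parts gives $-\partial_\varphi U_0=e^\xi U_0$, which proves (i).

Laplace's equation and this boundary condition imply $b_{U_0}''+b_{U_0}=0$. By Eq.~(\ref{FR}), $U_0-b_0e^{-y}\to0$ uniformly on $\Sigma_1$ as $x\to\infty$. This proves (ii).

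On $\Sigma_1$, the difference $Z-\re\mathcal R$ and its $\omega$-gradient are $O(e^{-|\xi|})$, again by Eq.~(\ref{FR}). This gives Eq.~(\ref{Zas}). Since $Z$ is continuous across $\varphi=\pi/2$, its Dirichlet integral is finite. Finally, $b_Z=0$ for $x\ge1$, and the $\zeta$-gradient of $Z$ is $O(1/x)$ there. Equation (\ref{bW}) then gives
\be
|Z(x,0)|\le C/x\qquad(x\ge1).
\label{Zb}
\ee
As $Z$ is bounded, this completes the proof of (iii).

\section{The Logarithmic Correction}
\label{app:log}

Put $L=\ln[E\min(\theta,\pi-\theta)/\sin\theta]$. The domain $\mathcal D_E$ contains the part of $\Sigma$ with $\xi<L$. It is disjoint from the set where $\xi>L+C$ and $|\cos\varphi|\ge1/2$. For any function $Y$ we write $Y_L(\omega)=L^{1/2}Y(L\omega)$, which multiplies its Dirichlet integral by $L$. By Eq.~(\ref{Zas}), $Z_L\to Z_\infty$ pointwise together with its gradient, and
\be
|Z_L|\le C|\omega|^{-1/2},\qquad|\nabla Z_L|\le C|\omega|^{-3/2}.
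\label{maj}
\ee

\subsection{The Limiting Problem}

Let $n(\omega)=(1-\omega/2)^{-1/2}$. Define $W_\infty=\re[i\omega^{-1/2}n(\omega)]$ for $\xi<1$ and $W_\infty=0$ for $\xi\ge1$. This is continuous across $\xi=1$, where $\omega^{-1/2}n$ is real. Both $W_\infty$ and $Z_\infty$ vanish on the positive real axis and have zero normal derivative on the negative real axis.

Put $Y_*=Z_\infty-W_\infty$. Near the origin, in polar coordinates $\omega=\rho e^{i\beta}$,
\[
Z_\infty\simeq W_\infty\simeq\rho^{-1/2}\sin\frac\beta2,\qquad Y_*\simeq\frac{\rho^{1/2}}4\sin\frac\beta2 .
\]
Apply Green's formula outside a small semicircle and let its radius tend to zero. Only the semicircle contributes, and we find $\int\nabla Y_*\cdot\nabla Z_\infty=\pi/16$ and $\int\nabla Y_*\cdot\nabla W_\infty=-\pi/16$. Hence
\be
\int_\Sigma|\nabla Y_*|^2=\frac\pi8 .
\ee

The function $Y_*$ is harmonic for $\xi<1$ and satisfies the natural boundary condition on the negative axis. By Dirichlet's principle, it has the least Dirichlet integral among functions that equal $Z_\infty$ for $\xi>1$ and vanish on the positive real axis.

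\subsection{Upper Bound}

The ratio $\chi=W_\infty/Z_\infty$ vanishes for $\xi\ge1$. For $\xi<1$ it is
\[
\chi=\re n-(|\omega|+\xi)\,\frac{\im n}{\varphi}.
\]
Thus $\chi$ is bounded and Lipschitz, with $\chi(0)=1$ and $|\nabla\chi|\le C/(1+|\omega|)$. Take $W=\chi(\omega/L)Z$, which lies in $\mathcal E_E$, and put $Y=Z-W$. Then $Y_L=(1-\chi)Z_L$, and Eq.~(\ref{maj}) gives
\[
|\nabla Y_L|\le C\min(|\omega|^{-1/2},|\omega|^{-3/2}).
\]
This majorant is square integrable. The rescaled strip $\Sigma_1$ has width $\pi/2L$, so dominated convergence yields
\[
L\int_{\Sigma_2}|\nabla Y|^2\to\frac\pi8,\qquad L\int_{\Sigma_1}|\nabla Y|^2\to0 .
\]

On the surface $|Y|\le C|Z\ln x|/L$, so Eq.~(\ref{Zb}) gives $\int Y(x,0)^2dx=O(L^{-2})$. By Eq.~(\ref{bW}), the squared $H^1$ norm of $b_Y$ is then $o(1/L)$. Therefore $LJ^\perp[Y]\to\pi/8$ and $b_W(0)=1-b_Y(0)\to1$. Using $W/b_W(0)$ as a trial function, and then Eq.~(\ref{square}), we obtain
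\be
\epsilon\le\frac{J^\perp[Y-b_Y(0)Z]}{b_W(0)^2}\le\frac{J^\perp[Y]}{b_W(0)^2}=\frac{\pi+o(1)}{8L}.
\ee

\subsection{Lower Bound}

Take any sequence $E\to\infty$. Choose admissible $W$ with $J^\perp[Z-W]\le\epsilon+L^{-2}$, and put $Y=(Z-W)^\perp$. Since $b_{Z-W}(0)=0$, this function has no jump across $\varphi=\pi/2$.

By Eqs.~(\ref{co1}) and (\ref{co2}) and the upper bound, the $Y_L$ have bounded Dirichlet integrals, and
\[
\int_0^\infty Y_L(\xi+i0)^2d\xi\le\int_1^\infty Y(x,0)^2dx=O(1/L).
\]
Poincar\'e's inequality now bounds $Y_L$ in $H^1$ on each half-disc. A subsequence converges weakly there, and strongly in $L^2$, to a function $Y_\infty$ that vanishes on the positive real axis.

We have $Y_L=Z_L$ on the set where $\xi>1+C/L$, $\varphi>\pi/2L$ and $|\cos L\varphi|\ge1/2$. On $\xi>1$, the indicator function of this set converges weakly to $2/3$. Together with strong $L^2$ convergence, this gives $Y_\infty=Z_\infty$ for $\xi>1$.

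Finally, apply Eq.~(\ref{co1}) and weak lower semicontinuity on $\varphi>\varphi_0$, and let $\varphi_0\to0$. Along the subsequence,
\be
\liminf L\epsilon\ge\int_\Sigma|\nabla Y_\infty|^2\ge\frac\pi8 .
\ee
The original sequence was arbitrary and $L=\ln E+O(1)$, so Eq.~(\ref{eps}) follows.

\begin{thebibliography}{99}
\bibitem{BKKT} V.~A.~Berezin, N.~G.~Kozimirov, V.~A.~Kuzmin and I.~I.~Tkachev, Phys.\ Lett.\ B {\bf 212}, 415 (1988).
\bibitem{GHH} E.~Greenwood, E.~Halstead and P.~Hao, JHEP {\bf 1002}, 044 (2010), arXiv:0912.1860.
\bibitem{GS} E.~Greenwood and D.~Stojkovic, JHEP {\bf 0806}, 042 (2008), arXiv:0802.4087.
\bibitem{WGS} J.~E.~Wang, E.~Greenwood and D.~Stojkovic, Phys.\ Rev.\ D {\bf 80}, 124027 (2009), arXiv:0906.3250.
\bibitem{Green16} E.~Greenwood, arXiv:1605.06554.
\bibitem{SS} A.~Saini and D.~Stojkovic, arXiv:1401.6182.
\bibitem{Hajicek} P.~H\'aj\'{\i}\v{c}ek, Commun.\ Math.\ Phys.\ {\bf 150}, 545 (1992).
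\bibitem{Berezin} V.~Berezin, Phys.\ Rev.\ D {\bf 55}, 2139 (1997), arXiv:gr-qc/9602020.
\bibitem{Corichi} A.~Corichi {\it et al.}, arXiv:gr-qc/0109057.
\bibitem{HKK} P.~H\'aj\'{\i}\v{c}ek, B.~S.~Kay and K.~V.~Kucha\v{r}, Phys.\ Rev.\ D {\bf 46}, 5439 (1992).
\bibitem{HHZ} S.~M.~Hassan, V.~Husain and J.~Ziprick, arXiv:1707.02585.
\bibitem{Vaz} C.~Vaz, arXiv:2204.02435.
\bibitem{LST} A.~Laptev, L.~Schimmer and L.~A.~Takhtajan, arXiv:1510.00045.
\bibitem{Ipser} J.~Ipser and P.~Sikivie, Phys.\ Rev.\ D {\bf 30}, 712 (1984).
\bibitem{KKMS} T.~Kulczycki, M.~Kwa\'snicki, J.~Ma{\l}ecki and A.~St\'os, arXiv:0906.3113.
\bibitem{Peters} A.~S.~Peters, Commun.\ Pure Appl.\ Math.\ {\bf 3}, 319 (1950).
\bibitem{LPPS} M.~Levitin, L.~Parnovski, I.~Polterovich and D.~A.~Sher, J.\ Anal.\ Math.\ {\bf 146}, 65 (2022); arXiv:1908.06455.
\bibitem{GMW} J.~Galkowski, M.~Malagutti and R.~P.~T.~Wang, arXiv:2610.34588.
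\end{thebibliography}

\end{document}
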